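\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp rates in polygonal domains]{Sharp rates in homogenization of the Dirichlet problem in polygonal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, Dirichlet problem, polygonal domain, harmonic measure}

\begin{document}

\begin{abstract}
We study scalar elliptic equations with rapidly oscillating Dirichlet data in an arbitrary polygonal domain of $\R^d$, with no convexity or Diophantine assumption. We show that the $L^p$ convergence rate is $\e^{\min\{\kappa,1/p\}}$ for all $1\le p<\infty$, and that this exponent is optimal for every domain. Here $\kappa$ is determined by the tangent cones at the non-Diophantine faces. For convex domains with Diophantine facets the rate is exactly $\e^{1/p}$. We also prove a pointwise estimate with exponent $\kappa$, which is attained at every interior point of a generic convex domain, and we obtain $L^p$ rates without loss for periodically oscillating coefficients.
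\end{abstract}

\maketitle

\section{Introduction and Main Results}

Dirichlet problems with data oscillating on a small scale $\e$ govern the boundary layers of periodic homogenization. For curved boundaries the rates are by now well understood. G\'erard-Varet and Masmoudi \cite{GM1} obtained a power rate for systems with oscillating coefficients in smooth uniformly convex domains. Nearly optimal rates were found in \cite{AKMP}, \cite{SZ}, and domains of finite type were treated in \cite{Z}. For a fixed operator see \cite{ASS2}.

Less is known for polygonal domains. Boundary layers along Diophantine sides were constructed in \cite{GM2}. Prange \cite{P1} used them for systems in convex planar polygons, where the slow factor in the data is the gradient of a homogenized solution. He obtained a small power rate in $L^2$, and the rate $\e^{1/2}$ under an additional regularity hypothesis. He also showed \cite{P2} that convergence can be slower than any power in a non-Diophantine half-plane.

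The closest work to ours is that of Aleksanyan, Shahgholian and Sj\"olin \cite{ASS3}. They consider a fixed scalar operator in a convex polygonal domain of $\R^d$ with Diophantine normals. Let $\pi/(1+\alpha_*)$ be the largest angle of the domain, and put
$$
\beta_*=\min\{1,\alpha_*\},\qquad \gamma_*=\frac{(d-1)\beta_*}{d-1+\beta_*}<1 .
$$
Up to an arbitrarily small loss in the exponents, they prove the interior rate $\e^{\gamma_*}$ and the $L^p$ rate $\e^{\min\{\gamma_*,1/p\}}$. They also give the lower bound $\e^{1/p}$, and ask what happens without convexity. We close the gap between these $L^p$ bounds and determine the $L^p$ exponent for every polygonal domain.

Let $D\subset\R^d$, $d\ge2$, have boundary $\Gamma$, and let $\LL=-\mathrm{div}(A(x)\nabla)$. For $0<\e\le1$ we compare the solutions of
\begin{equation}\label{pb}
\LL u_\e=0\ \text{ in }D,\qquad u_\e(x)=g(x,x/\e)\ \text{ on }\Gamma,
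\end{equation}
and
\begin{equation}\label{pb0}
\LL u_0=0\ \text{ in }D,\qquad u_0(x)=\overline g(x):=\int_{\T^d}g(x,\theta)\,d\theta\ \text{ on }\Gamma .
\end{equation}

\subsection{Standing Assumptions} The following are in force throughout.
\begin{itemize}
\item[(i)] (Periodicity) The complex valued function $g(x,\theta)$ is $\Z^d$-periodic in $\theta$.
\item[(ii)] (Ellipticity) The real matrix $A$, not necessarily symmetric, is uniformly elliptic on $\R^d$.
\item[(iii)] (Geometry) $D$ is connected, and is the interior of a finite union of compact convex $d$-dimensional polytopes.
\item[(iv)] (Smoothness) $A$ and $g$ are bounded together with all their derivatives.
\end{itemize}

Near a point $z\in\Gamma$ the domain coincides with $z+K_z$ for an open cone $K_z$. A \emph{face} $F$ is the set of all points of $\Gamma$ having a given cone $K_F$. For convex $D$ these are the usual relatively open faces; in general a face may consist of several parallel pieces. Set
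$$
T_F=\{v\in\R^d:\ K_F+\R v=K_F\},\qquad \dim F=\dim T_F,\qquad\partial F=\overline F\setminus F,
$$
and let $P_F$ be the orthogonal projection onto $T_F$. Faces of dimension $d-1$, $d-2$ and $0$ are called \emph{facets}, \emph{ridges} and \emph{vertices}. We write $\Gamma^*$ for the union of the faces of dimension at most $d-2$.

\begin{definition}
A face $F$ is Diophantine if there are $c,\tau>0$ such that $|P_Fm|\ge c|m|^{-\tau}$ for all $m\in\Z^d\setminus\{0\}$. Otherwise it is resonant. The union of the resonant faces is denoted by $R$.
\end{definition}

Vertices are always resonant. A facet whose normal $\nu$ satisfies the condition $|m\cdot\nu|\ge c|m|^{-\tau}$ of \cite{ASS3} is Diophantine: apply that condition to the vectors $m_ie_j-m_je_i$.

For $z\in F$ let $Q_z=\big(\frac12(A(z)+A(z)^T)\big)^{-1/2}$. Define $\lambda(z)>0$ by requiring that $\lambda(z)(\lambda(z)+d-2)$ be the first Dirichlet eigenvalue of the spherical Laplacian on $Q_zK_z\cap\mathbb S^{d-1}$, and put
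$$
\kappa(z)=\lambda(z)+d-2-\dim F,\qquad \kappa_F=\inf_{z\in F}\kappa(z).
$$
Thus $\kappa(z)=0$ on a facet. On a ridge $\kappa(z)=\pi/\Theta(z)$, where $\Theta(z)$ is the opening of the wedge $Q_zK_z$, or of its widest component if there are several.

For a closed union of faces $S$, such as $R$ or $\Gamma^*$, let $\kappa_S=\min_{F\subset S}\kappa_F$. Let $\ell_S$ be the largest $\ell$ for which there are faces $F_0,\dots,F_\ell\subset S$ with $F_{i-1}\subset\partial F_i$ and all $\kappa_{F_i}=\kappa_S$. Set
$$
\Psi_S(t)=t^{\kappa_S}\log^{\ell_S}(e/t)\quad(0<t\le1),\qquad \kappa:=\kappa_R .
$$
The logarithm is absent if $D$ is convex, if $\kappa_S\le1$, or if $S$ consists of vertices (see Lemma \ref{exp}). Finally, $d(x)$, $d_R(x)$ and $d_*(x)$ denote the distances from $x$ to $\Gamma$, $R$ and $\Gamma^*$.

\begin{theorem}[\textbf{Pointwise convergence}]\label{T1}
For each $N\ge1$ there are $C$ and $M$, depending only on $N$, $D$ and $A$, such that for all $x\in D$
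$$
|u_\e(x)-u_0(x)|\le C\|g\|_{C^M}\left[\Big(\frac{\e}{\e+d(x)}\Big)^N+\Psi_R\Big(\frac{\e}{\e+d_R(x)}\Big)\right].
$$
\end{theorem}

\begin{theorem}[\textbf{$L^p$ convergence}]\label{T2}
There are $C$ and $M$, depending only on $D$ and $A$, such that for all $1\le p<\infty$
$$
\|u_\e-u_0\|_{L^p(D)}\le C\|g\|_{C^M}\,\e^{\min\{\kappa,1/p\}}.
$$
\end{theorem}

Data independent of the slow variable already show that these exponents are sharp.

\begin{theorem}[\textbf{Optimality}]\label{T3}
{\rm(i)} For every $D$, $A$, $1\le p<\infty$ and $s>\min\{\kappa,1/p\}$ there is $g\in C^\infty(\T^d)$ such that
$$
\limsup_{\e\to0}\e^{-s}\|u_\e-u_0\|_{L^p(D)}=\infty .
$$

{\rm(ii)} Let $D$ be Lipschitz and let $z$ belong to a face $F$. Assume that either
\begin{itemize}
\item[(a)] $z$ lies on a supporting hyperplane of $D$ with a normal in $\Z^d\setminus\{0\}$, or
\item[(b)] $z$ is a vertex and $\partial K_z\setminus\{0\}\subset\{y:v\cdot y>0\}$ for some $v$.
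\end{itemize}
Then there is $m\in\Z^d\setminus\{0\}$ such that, for $g=e^{2\pi im\cdot\theta}$ and every $x\in D$,
$$
\limsup_{\e\to0}\e^{-s}|u_\e(x)-u_0(x)|>0
$$
for all $s>\kappa(z)$. This also holds for $s=\kappa(z)$ if $\lambda$ is constant on $F$ near $z$, in particular if $z$ is a vertex or $A$ is constant.
\end{theorem}

\begin{remark}
\rm (1) Let $D$ be convex with Diophantine facets, as in \cite{ASS3}, and let $\Theta^*<\pi$ be the supremum of $\Theta$ over the ridges. Then $\kappa\ge\pi/\Theta^*>1$ by Lemma \ref{exp}, so
$$
|u_\e(x)-u_0(x)|\le C\big(\e/d(x)\big)^{\pi/\Theta^*},\qquad \|u_\e-u_0\|_{L^p(D)}\le C\e^{1/p}\quad(1\le p<\infty).
$$
For the Laplacian $\pi/\Theta^*=1+\alpha_*$.

(2) For almost every rotation of a given domain, only the vertices are resonant, because almost every unit vector $v$ satisfies $|m\cdot v|\ge c|m|^{-d}$. Then $\kappa=d-2+\min\lambda(z)$, with the minimum taken over the vertices. For $d\ge3$ the $L^p$ rate is then $\e^{1/p}$ even without convexity. If $D$ is convex, or planar and Lipschitz, then (b) holds at every vertex, and the interior rate is exactly $\e^\kappa$. For the Laplacian in a generically placed cube this is $\e^{2d-2}$.

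(3) A power rate in $L^p$ holds for all smooth $g$ if and only if all facets are Diophantine. In that case only resonant reentrant ridges can make it slower than $\e^{1/p}$. For the Laplacian in an L-shaped planar domain with Diophantine sides, the exponent is $\min\{2/3,1/p\}$.
\end{remark}

Our last result concerns $\LL_\e=-\mathrm{div}(A(x/\e)\nabla)$ with $\Z^d$-periodic $A$. Let $\widehat A$ be the homogenized matrix and $\widehat\LL=-\mathrm{div}(\widehat A\nabla)$. Whenever we deal with $\LL_\e$, all angles and exponents are computed from $\widehat A$. On a Diophantine facet the homogenized datum is the boundary layer tail $g^*$ of \cite{GM2}, which we recall in Section \ref{proofs}. It may jump across $\Gamma^*$.

\begin{theorem}[\textbf{Oscillating coefficients}]\label{T4}
Let $D$ be Lipschitz with Diophantine facets. Let $\Theta^*$ be the largest opening of a ridge, and put $\gamma=\min\{1,\pi/\Theta^*\}>1/2$. Let $u_\e$ solve \eqref{pb} with $\LL_\e$ in place of $\LL$, and let $u_0$ be the Poisson integral of $g^*$ for $\widehat\LL$. Then for every $N\ge1$ and $1\le p<\infty$
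\begin{gather*}
|u_\e(x)-u_0(x)|\le C\Big(\frac{\e}{\e+d(x)}\Big)^N+C\Big(\frac{\e}{\e+d_*(x)}\Big)^{\gamma},\\
\|u_\e-u_0\|_{L^p(D)}\le C\e^{\min\{\gamma,1/p\}},
\end{gather*}
with $C$ independent of $\e$ and $x$.
\end{theorem}

In particular, the $L^2$ rate is $\e^{1/2}$ in all these domains. By Theorem \ref{T3}(i) with constant $A$, the $L^p$ exponent cannot be improved in this class.

As in \cite{ASS3}, we start from the Poisson representation and expand $g$ in a Fourier series. The argument there uses the H\"older continuity of the Poisson kernel. We use instead that the Green function is smooth in the directions of $T_F$ near every face $F$, and integrate by parts in those directions. What remains is the harmonic measure of an $\e$-neighbourhood of $R$, which we estimate with the endpoint exponent. The role of $\lambda(z)$ in corner problems is classical \cite{Kon}, \cite{MR}.

\subsection{Preliminaries}
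We write $C,c$ for positive constants that may change from line to line, and $\NN_r(E)$ for the open $r$-neighbourhood of a set $E$. Standard interior and boundary estimates are taken from \cite[Chapters 6 and 8]{GT}. A ball $B(z,r)$ with $z\in\Gamma$ is \emph{conical} if $D\cap B(z,r)=(z+K_z)\cap B(z,r)$.

Let $\mathcal H$ be the finite family of hyperplanes bounding the polytopes in assumption (iii). Whether a point lies in $D$, and which cone it has if it lies in $\Gamma$, depends only on its position (on, above or below) relative to each member of $\mathcal H$. This has three consequences. There are finitely many faces, and each face $F$ lies in finitely many translates of $T_F$. A ball $B(z,r)$ is conical if all members of $\mathcal H$ that meet it contain $z$. Finally, each $z\in\Gamma$ lies in the closure of a component of $\R^d\setminus\bigcup\mathcal H$ disjoint from $D$. These components are convex and finite in number, so $D$ satisfies a uniform exterior cone condition.

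\begin{lem}\label{geo}
There are $C_0,s_0>0$ such that the following hold for each face $F$, each $z\in F$ and $0<s\le s_0$.
\begin{itemize}
\item[(a)] $\partial F$ is a union of faces $F'$ with $T_{F'}\subsetneq T_F$. In particular $R$ and $\Gamma^*$ are closed.
\item[(b)] $B(z,s)$ is contained in a conical ball $B(z',s')$ with $s'\le C_0s$.
\item[(c)] If $C_0s\le\dist(z,\partial F)$, then $B(z,s)$ is conical.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $z$ lies in a conical ball centred at $z'\in F'$, and put $w=z-z'$. Then $K_F$ is the tangent cone of $K_{F'}$ at $w$. Hence $T_{F'}+\R w\subset T_F$. Also $y+tw\in F$ for every $y\in F'$ and all small $t>0$, so $F'\subset\overline F$. If $w\in T_{F'}$ then $F'=F$; otherwise $T_{F'}\ne T_F$. This proves (a).

There are $C_1\ge1$ and $t_0>0$ such that any members of $\mathcal H$ which all meet $B(z,t)$, $t\le t_0$, have a common point within distance $C_1t$ of $z$. Indeed, a subfamily with empty intersection cannot come arbitrarily close to a single point of the compact set $\Gamma$. For a subfamily with nonempty intersection, the distance to the intersection is comparable to the largest of the distances to its members.

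Put $t_j=(3C_1)^js$. For some $j\le\#\mathcal H$ the same hyperplanes meet $B(z,t_j)$ and $B(z,t_{j+1})$. Let $z'$ be a common point of these with $|z-z'|\le C_1t_j$, and let $s'=2C_1t_j$. Then $B(z,s)\subset B(z',s')\subset B(z,t_{j+1})$. Thus $D$ is a cone with apex $z'$ in $B(z',s')$, and $z'\in\Gamma$ since this ball meets $\Gamma$. This proves (b).

In (c), the point $z'$ lies in $\overline F$ but not in $\partial F$. So $z'\in F$ and $z-z'\in T_F$, whence $z'+K_F=z+K_F$.
\end{proof}

\begin{lem}\label{exp}
The function $\lambda$ is continuous on each face, and lies between two positive constants. One has $\kappa_F>1/2$ for ridges and $\kappa_F>1$ if $\dim F\le d-3$. If $D$ is convex and $F'\subset\partial F$, then $\kappa_{F'}\ge\kappa_F+1$. Consequently $\ell_S=0$ if $\kappa_S\le1$ or if $D$ is convex.
\end{lem}

\begin{proof}
The first eigenvalue of $QK_F\cap\mathbb S^{d-1}$ is positive and continuous in the invertible matrix $Q$, and $Q_z$ stays in a compact set. This gives the first two assertions. If $D$ is convex, then $K_{F'}\subset K_F$, and every $z'\in F'$ is a limit of points of $F$. Hence $\lambda(z')\ge\inf_F\lambda$, while $\dim F'<\dim F$. If $\kappa_S\le1$, then all faces with $\kappa_F=\kappa_S$ have the same dimension.
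\end{proof}

\subsection{The harmonic measure}
Let $G(x,y)$ be the Green function, extended by zero to $y\notin D$, and let $\omega^x$ be the harmonic measure of the operator. Thus
\begin{equation}\label{rep}
u(x)=\int_\Gamma u\,d\omega^x+\int_DG(x,y)\LL u(y)\,dy
\end{equation}
for smooth $u$. We call $h$ \emph{admissible} in a ball $B$ if $h\in H^1(B)\cap C(\overline B)$, $h=0$ off $D$, and $\LL^*h=0$ in $D\cap B$. The function $h=G(x,\cdot)$ is admissible in every ball whose closure avoids $x$. We write
$$
\|h\|_{z,r}=\Big(r^{-d}\int_{B(z,r)}h^2\Big)^{1/2}.
$$

\begin{lem}\label{osc}
Let $z\in\Gamma$, $r\le1$ and $x\in D\setminus B(z,8r)$. Suppose that $B(z,2r)$ is contained in a conical ball centred on a face $F$. Let $\phi\in C_c^\infty(B(z,r))$ satisfy $|\nabla^j\phi|\le r^{-j}$ for $0\le j\le n+2$. If $P_F\xi\ne0$, then
$$
\Big|\int_\Gamma\phi(y)e^{i\xi\cdot y}\,d\omega^x(y)\Big|\le C_n\frac{(1+r|\xi|)^2}{(r|P_F\xi|)^n}\,\omega^x(B(z,8r)).
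$$
\end{lem}

\begin{proof}
Let $h=G(x,\cdot)$ and $v=P_F\xi/|P_F\xi|$. In $B(z,2r)$ the domain coincides with a set invariant under translations along $v$. So difference quotients along $v$ preserve the zero boundary values. Formally,
$$
\LL^*\partial_v^jh=\mathrm{div}\sum_{k<j}\binom jk(\partial_v^{j-k}A^T)\nabla\partial_v^kh .
$$
The difference quotient method and Caccioppoli's inequality on a sequence of shrinking balls justify this identity by induction on $j$. They show that $\partial_v^jh\in H^1(B(z,r))$, and together with \eqref{sup} they give
$$
\|\partial_v^jh\|_{z,r}\le C_jr^{-j}\|h\|_{z,2r}\le C_jr^{2-d-j}\omega^x(B(z,8r)).
$$
Write $\LL(\phi e^{i\xi\cdot y})=b\,e^{i\xi\cdot y}$. Then $|\nabla^jb|\le Cr^{-2-j}(1+r|\xi|)^2$ for $j\le n$. By \eqref{rep}, the integral in the lemma equals $-\int_{\R^d}hb\,e^{i\xi\cdot y}dy$. Integrating by parts $n$ times along $v$ bounds it by $|P_F\xi|^{-n}\int|\partial_v^n(hb)|$, and the result follows.
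\end{proof}

\begin{lem}\label{tube}
Let $S$ be a closed union of faces, $x\in D$ and $\rho=\dist(x,S)$. Then
$$
\omega^x(\NN_r(S))\le C\,\Psi_S(r/\rho),\qquad0<r\le\rho .
$$
For $\LL_\e$ the same holds when $\e\le r\le\rho$, with $C$ independent of $\e$.
\end{lem}

\begin{proof}
If $B(z,s)$ is conical, $s\le1$ and $x\notin B(z,s)$, then
\begin{equation}\label{ball}
\omega^x(B(z,r))\le C(r/s)^{d-2+\lambda(z)}\omega^x(B(z,s)),\qquad r\le s .
\end{equation}
This is trivial for $r>s/8$. For $r\le s/8$, Lemmas \ref{green} and \ref{decay} bound the left side by
$$
Cr^{d-2}\|h\|_{z,2r}\le Cr^{d-2}(r/s)^{\lambda(z)}\|h\|_{z,s/4},
$$
where $h=G(x,\cdot)$, and \eqref{sup} applies. For $\LL_\e$ we get \eqref{ball} when $r\ge\e$, and no smaller radii occur below.

We may assume $r<\rho$. Fix a face $F\subset S$ of dimension $k$, and set $\delta(z)=\min\{\rho,\dist(z,\partial F)\}$. By Lemma \ref{geo}(c) there is a small $c_1$ such that \eqref{ball} applies to $z\in F$ and $s\le c_1\delta(z)$. For $t\in\{r,2r,4r,\dots\}$ with $t<\rho$, let
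$$
F_t=\{z\in F:\ t<\delta(z)\le2t\}.
$$
We claim that
\begin{equation}\label{Ft}
\omega^x(\NN_r(F_t))\le C(r/t)^{\kappa_F}\omega^x(\NN_t(F_t)).
\end{equation}
Only the case $2r\le c_1t$ needs proof. Take a maximal $r$-separated set $\{z_i\}\subset F_t$. The balls $B(z_i,2r)$ cover $\NN_r(F_t)$. The balls $B(z_i,c_1t)$ lie in $\NN_t(F_t)$, and they overlap at most $C(t/r)^k$ times, because $F$ lies in finitely many $k$-planes. Since $d-2+\lambda(z_i)\ge\kappa_F+k$, summing \eqref{ball} gives \eqref{Ft}.

If $2t<\rho$, then $\NN_t(F_t)\subset\NN_{3t}(\partial F)$. For the one remaining value of $t$ we use $\omega^x\le1$. The $r$-neighbourhood of $\overline F\setminus\bigcup_tF_t$ lies in $\NN_{3r}(\partial F)$. Therefore
\begin{equation}\label{rec}
\omega^x(\NN_r(\overline F))\le C(r/\rho)^{\kappa_F}+C\sum_t(r/t)^{\kappa_F}\omega^x(\NN_{3t}(\partial F)).
\end{equation}

Choose $\eta>0$ so that $\kappa_F>\kappa_S+\eta$ whenever $\kappa_F>\kappa_S$. Put $\psi_0(t)=t^{\kappa_S+\eta}$, and $\psi_n(t)=t^{\kappa_S}\log^{n-1}(e/t)$ for $n\ge1$. Let $n(F)\le\ell_S+1$ be the largest number of faces in a chain as in the definition of $\ell_S$ that is contained in $\overline F$. We show by induction on $\dim F$ that
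$$
\omega^x(\NN_r(\overline F))\le C\psi_{n(F)}(r/\rho).
$$
Let $n$ be the maximum of $n(F')$ over $F'\subset\partial F$, with $n=0$ if $\partial F$ is empty. The induction hypothesis gives $\omega^x(\NN_{3t}(\partial F))\le C\psi_n(t/\rho)$; for $3t>\rho$ this is trivial. If $\kappa_F>\kappa_S$, then $n(F)=n$, and the sum in \eqref{rec} is dominated by a geometric series and is at most $C\psi_n(r/\rho)$. If $\kappa_F=\kappa_S$, then $n(F)=n+1$, and the sum is at most $C\psi_{n+1}(r/\rho)$. Adding over the faces of $S$ finishes the proof.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\noindent\textbf{Proof of Theorem \ref{T1}.}
We may assume that $N$ is an integer larger than $\kappa$, and that $\|g\|_{C^M}\le1$ with $M$ large. By the maximum principle we may also assume $d(x)>\e$. The function
$$
\delta(y)=\min\{|x-y|,\ \e+d_R(y)\}
$$
is $1$-Lipschitz and is at least $\e$ on $\Gamma$. Fix a small $c>0$ depending on $D$. Vitali's lemma gives finitely many points $z_i\in\Gamma$ such that, with $r_i=c\,\delta(z_i)$, the balls $B(z_i,r_i/2)$ cover $\Gamma$ and the balls $B(z_i,r_i/10)$ are disjoint. The balls $B_i^*=B(z_i,8r_i)$ avoid $x$, satisfy $\delta\approx r_i$ on $B_i^*$, and have bounded overlap. Take a partition of unity $\phi_i\in C_c^\infty(B(z_i,r_i))$ on $\Gamma$ with $|\nabla^j\phi_i|\le C_jr_i^{-j}$. Then $u_\e(x)-u_0(x)=\sum_iJ_i$, where
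$$
J_i=\int_\Gamma\phi_i(y)\big[g(y,y/\e)-\overline g(y)\big]\,d\omega^x(y).
$$
We claim that
\begin{equation}\label{Ji}
|J_i|\le C(\e/r_i)^N\omega^x(B_i^*).
\end{equation}
If $d_R(z_i)\le\e$, then $r_i\le2c\e$ and \eqref{Ji} is trivial. Otherwise $r_i\le2c\,d_R(z_i)$. By Lemma \ref{geo}(b), the ball $B(z_i,2r_i)$ lies in a conical ball whose centre is within $2C_0r_i<d_R(z_i)$ of $z_i$. This centre belongs to a Diophantine face. Write
$$
g(y,\theta)-\overline g(y)=\sum_{m\ne0}c_m(y)e^{2\pi im\cdot\theta},
$$
and apply Lemma \ref{osc} to a multiple of $\phi_ic_m$, with $\xi=2\pi m/\e$ and $n=N+2$. Since $r_i\ge c\e$, we get
$$
|J_i|\le C(\e/r_i)^N\omega^x(B_i^*)\sum_{m\ne0}|m|^{2+n\tau}\|c_m\|_{C^{n+2}}.
$$
The series is bounded if $M$ is large, which proves \eqref{Ji}.

Summing over $i$ gives
$$
|u_\e(x)-u_0(x)|\le C\int_\Gamma\Big(\frac\e\delta\Big)^Nd\omega^x\le C\Big(\frac\e{d(x)}\Big)^N+C\sum_{j\ge0}2^{-jN}\omega^x(\NN_{2^j\e}(R)).
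$$
By Lemma \ref{tube}, or trivially if $2^j\e>d_R(x)$, we have
$$
\omega^x(\NN_{2^j\e}(R))\le C2^{j\kappa}\Psi_R(\e/d_R(x)).
$$
Since $N>\kappa$, the theorem follows. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
If $\kappa=0$, use the maximum principle. Otherwise $R\subset\Gamma^*$, so $|\NN_t(R)|\le Ct^2$ and $1/d_R$ is integrable on $D$. Put $s=\min\{\kappa,1/p\}$. By Lemma \ref{exp}, $\Psi_R(t)\le Ct^{\min\{\kappa,1\}}\le Ct^s$. As $sp\le1$, the second term in Theorem \ref{T1} has $L^p$ norm at most $C\e^s$. Since $|\NN_t(\Gamma)|\le Ct$ for $t\le\mathrm{diam}\,D$, the first term with $N=2$ has norm at most $C\e^{1/p}$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}(i).}
First let $s>1/p$. We use the boundary layer, as in \cite{ASS2}, \cite{ASS3}. For $g=e^{2\pi i\theta_1}$ we have $u_0=0$, and $|u_\e|=1$ on $\Gamma$. The boundary H\"older estimate at scale $\e$ gives $|u_\e(x)|\ge1/2$ when $d(x)<c\e$. Hence $\|u_\e\|_{L^p}\ge c\e^{1/p}$.

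It remains to treat $\kappa<s\le1$, and it suffices to take $p=1$. Suppose that $\|u_\e-u_0\|_{L^1}=O(\e^s)$ for every $g\in C^\infty(\T^d)$. By the Banach--Steinhaus theorem there are $C,M$ with
$$
\|u_\e-u_0\|_{L^1}\le C\|g\|_{C^M}\e^s\qquad(0<\e\le1).
$$
Let $F$ be a resonant face with $\kappa_F=\kappa$. It is a facet or a ridge. For each $j\ge1$ choose $m_j\in\Z^d\setminus\{0\}$ with $|P_Fm_j|\le(j|m_j|)^{-2j}$. Put $\e_j=(j|m_j|)^{-j}$ and $\xi_j=2\pi m_j/\e_j$. Then
$$
\e_j\to0,\qquad |m_j|=\e_j^{-o(1)},\qquad |P_F\xi_j|\le2\pi\e_j .
$$
The solution $w_j$ with boundary data $e^{i\xi_j\cdot y}$ therefore satisfies
\begin{equation}\label{L1}
\|w_j\|_{L^1}\le\e_j^{s-o(1)}.
\end{equation}
We test $w_j$ against functions $\psi\in H^1_0(D)$ by means of Green's formula
\begin{equation}\label{GF}
\int_Dw_j\,\LL^*\psi\,dy=\int_\Gamma e^{i\xi_j\cdot y}\,A^T\nabla\psi\cdot\nu\,d\sigma,
\end{equation}
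where $\nu$ is the inner normal. Below, $\phi\ge0$ is a smooth cut-off with $\phi(z)=1$, supported in a small conical ball about a point $z\in F$.

\emph{Case 1: $F$ is a facet.} Take $\psi=\phi(y)\,\nu\cdot(y-z)$. The left side of \eqref{GF} tends to $0$ by \eqref{L1}. Since $P_F\xi_j\to0$, the modulus of the right side tends to $\int_\Gamma\phi\,A\nu\cdot\nu\,d\sigma>0$. This is a contradiction.

\emph{Case 2: $F$ is a ridge.} Now $\kappa>0$, so all facets are Diophantine. Fix $q$ with $2/(1+\kappa)<q<1/\kappa$. Theorem \ref{T2} gives $\|w_j\|_{L^{1/\kappa}}\le\e_j^{\kappa-o(1)}$. Interpolating with \eqref{L1}, we find $s'\in(\kappa,1)$ such that
\begin{equation}\label{Lq}
\|w_j\|_{L^q}\le\e_j^{s'-o(1)}.
\end{equation}
Choose $z\in F$ with $\lambda(z)<s'$. Write $y=z+t+y'$ with $t\in T_F$ and $y'\in T_F^\perp$. Put $\lambda_t=\lambda(z+t)$, and take the support of $\phi$ so small that $|y'|\le1/2$ and $\kappa\le\lambda_t\le\lambda_+<s'$ on it.

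The cone $K_F$ has exactly one component $T_F+\Sigma$ in which the sector $\Sigma\subset T_F^\perp$ has opening larger than $\pi$. Let $v_1,v_2$ be unit vectors along the sides of $\Sigma$. Let $A'(t)$ be the symmetric part of the compression of $A(z+t)$ to $T_F^\perp$. Let $L_t:T_F^\perp\to\mathbb C$ be $A'(t)^{-1/2}$ followed by an isometry, chosen smoothly in $t$ so that $L_t\Sigma=\{0<\arg<\pi/\lambda_t\}$. Define
$$
H(t,y')=\mathrm{Im}\,(L_ty')^{\lambda_t},\qquad \psi=\phi H\ \text{ on }z+T_F+\Sigma,
$$
and $\psi=0$ on the rest of $D$. Then $\mathrm{div}_{y'}(A'(t)\nabla_{y'}H)=0$. Each $t$-derivative of $H$ costs at most a factor $|\log|y'||$, and $A(y)-A(z+t)=O(|y'|)$. Hence
$$
|\LL^*\psi|\le C|y'|^{\kappa-1}\big|\log|y'|\big| .
$$
This function is in $L^{q'}$, because $q'<2/(1-\kappa)$. Formula \eqref{GF} is justified by removing the set $\{|y'|<\delta\}$, whose boundary contributes a term that tends to $0$ with $\delta$. By \eqref{Lq}, the left side of \eqref{GF} is at most $\e_j^{s'-o(1)}$ in modulus.

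The right side of \eqref{GF}, multiplied by $e^{-i\xi_j\cdot z}$, equals
\begin{equation}\label{bdry}
\sum_{l=1}^2\int_{T_F}e^{i\xi_j\cdot t}\int_0^\infty b_l(t,r)\,r^{\lambda_t-1}e^{ia_lr}\,dr\,dt,\qquad a_l=\xi_j\cdot v_l .
\end{equation}
Here $b_l\ge0$ is smooth with compact support, and $b_l(0,0)>0$. If $d=2$, there is no integration in $t$. The space $T_F+\R v_l$ is tangent to a facet, and $|P_Fm_j|\le\e_j^2$. The Diophantine condition thus gives $|a_l|=\e_j^{-1+o(1)}$.

The function $(b_l(t,r)-b_l(t,0)e^{-r})r^{\lambda_t-1}$ vanishes at $r=0$ and has an integrable $r$-derivative. So the inner integral in \eqref{bdry} equals
$$
b_l(t,0)\,(1-ia_l)^{-\lambda_t}\int_0^\infty r^{\lambda_t-1}e^{-r}dr+O(|a_l|^{-1}),
$$
uniformly in $t$. The argument of $(1-ia_l)^{-\lambda_t}$ has modulus at most $\pi\lambda_+/2<\pi/2$, and $\xi_j\cdot t\to0$ uniformly on the support. Hence the real part of \eqref{bdry} is at least $\e_j^{\lambda_++o(1)}-\e_j^{1-o(1)}$. As $\lambda_+<s'<1$, this is again a contradiction. \qed

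\medskip
\noindent\textbf{Proof of Theorem \ref{T3}(ii).}
In case (a), let $m$ be an integer inner normal of the supporting hyperplane; then $m\perp T_F$. In case (b), the vectors $v$ in the hypothesis form an open cone. Choose an integer vector $m$ in it that is orthogonal neither to a nonzero space $T_{F'}$ nor to $z-z'$ for another vertex $z'$. Put $f(y)=m\cdot(y-z)$.

Fix $x\in D$, and let $\mu$ be the image of $\omega^x$ under $f$. We have $u_0=0$ and $|\widehat\mu(\pm2\pi/\e)|=|u_\e(x)|$. We claim that
$$
\mu=\mu_1+\mu_2,
$$
where $\mu_1$ is a positive measure on $[0,\infty)$ and $\mu_2$ has a smooth density near $0$. In case (a) take $\mu_2=0$. In case (b), let $\mu_1$ be the image of $\phi\,\omega^x$, where $0\le\phi\le1$ is a smooth cut-off equal to $1$ near $z$ and supported in a conical ball about $z$. Every point of $\Gamma\cap\{f=0\}$ other than $z$ lies on a face $F'$ with $P_{F'}m\ne0$. By Lemma \ref{osc}, a smooth localization of $\omega^x$ near such a point has an image with rapidly decreasing Fourier transform. A partition of unity proves the claim.

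Suppose that $|u_\e(x)|=o(\e^s)$, and fix an integer $n>s$. Choose $\varphi\in C_c^\infty(\R)$ which is nonnegative on $[0,\infty)$, equals $1$ on $[0,1]$, and has vanishing moments up to order $n$. The last condition can be met by modifying $\varphi$ on the negative half-line. Taylor's formula gives $\int\varphi(t/r)\,d\mu_2(t)=O(r^n)$. Hence, as $r\to0$,
$$
\mu_1([0,r])\le\int\varphi(t/r)\,d\mu_1(t)\le C\int_\R|\widehat\varphi(\tau)|\,|\widehat\mu(\tau/r)|\,d\tau+O(r^n)=o(r^s).
$$
The last step is dominated convergence, since $|\tau|^{-s}\widehat\varphi(\tau)$ is integrable.

On the other hand, let $k=\dim F$. In a fixed small neighbourhood of $z$ in $z+T_F$ we have $\kappa(\cdot)\le s$. This neighbourhood contains the centres $z_i$ of at least $cr^{-k}$ disjoint balls of radius $r/|m|$. On their intersections with $\Gamma$ we have $0\le f\le r$. By \eqref{sup} and Lemma \ref{decay}(b), each ball has harmonic measure at least $cr^{d-2+\lambda(z_i)}\ge cr^{s+k}$. Thus $\mu_1([0,r])\ge cr^s$, a contradiction. \qed

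\medskip
\noindent\textbf{Proof of Theorem \ref{T4}.}
We use two known facts. The first is the two-scale expansion \cite[Chapter 1]{BLP}. There are smooth periodic correctors $\chi_j,\chi_{jk}$ such that
$$
E_\e U=U+\e\chi_j(y/\e)\partial_jU+\e^2\chi_{jk}(y/\e)\partial_j\partial_kU
$$
satisfies
\begin{equation}\label{two}
|\LL_\e E_\e U-\widehat\LL U|\le C\big(\e|\nabla^3U|+\e^2|\nabla^4U|\big).
\end{equation}

The second is due to G\'erard-Varet and Masmoudi (\cite{GM2}, \cite[Section 2]{GM1}). Let $\nu$ be the inner normal of a Diophantine facet, and let $\varphi\in C^\infty(\T^d)$. Then there are a constant $\mathcal M_\nu\varphi$ and a function $W\in C^\infty(\T^d\times[0,\infty))$ with these properties:
\begin{itemize}
\item $W(\theta,0)=\varphi(\theta)-\mathcal M_\nu\varphi$;
\item $W$ and all its derivatives are $O((1+t)^{-n})$ for every $n$;
\item for each $a\in\R$, the function $W(y,\nu\cdot y-a)$ solves $\mathrm{div}(A(y)\nabla\,\cdot\,)=0$ in $\{\nu\cdot y>a\}$.
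\end{itemize}
(In their notation, $W(\theta,t)$ is $V(\theta-t\nu,t)$ minus its limit.) By the maximum principle for bounded solutions in a half-space, $\varphi\mapsto(W,\mathcal M_\nu\varphi)$ is linear and bounded in the supremum norm. By the closed graph theorem it is continuous for all the seminorms above. Applying it to $g(x,\cdot)$ therefore gives a function $W_\nu(x,\theta,t)$, smooth in $x$, with the same decay for all derivatives. On the facet we define $g^*(x)=\mathcal M_\nu g(x,\cdot)$.

\emph{An approximate solution.} The function $u_0$ is bounded and has the smooth boundary values $g^*$ on each facet. By Lemma \ref{geo}(c) and the Schauder estimates, $|\nabla^ju_0|\le C_jd_*^{-j}$ in $D$.

Take a Whitney partition of unity on $\overline D\setminus\Gamma^*$, subordinate to balls $B_i=B(y_i,r_i)$ with $r_i=c\,d_*(y_i)$. Keep only those members $\phi_i$ for which $r_i\ge\e$, and let $\zeta$ be their sum. Put $\varrho=\e+d_*$. On $\overline D$ we have $\zeta=0$ near $\Gamma^*$, $\zeta=1$ where $d_*\ge C\e$, and $|\nabla^j\phi_i|\le C_j\varrho^{-j}$.

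Let $U=\zeta u_0$. Then $|\nabla^jU|\le C_j\varrho^{-j}$, and $\widehat\LL U=0$ where $d_*>C\e$. By \eqref{two},
$$
|\LL_\e E_\e U|\le C\e\varrho^{-3},\qquad |E_\e U-u_0|\le C\e/\varrho .
$$
If $B_i$ meets $\Gamma$, then by Lemma \ref{geo}(c) there are a facet normal $\nu_i$ and a number $a_i$ such that $d(y)=\nu_i\cdot y-a_i$ in $B_i\cap\overline D$. Summing over these $i$, set
$$
Z(y)=\sum_i\phi_i(y)\,W_{\nu_i}\big(y,\,y/\e,\,d(y)/\e\big).
$$
The terms of $\LL_\e Z$ in which no derivative falls on $\phi_i$ or on the first argument of $W_{\nu_i}$ cancel. Hence
$$
|Z|\le C(1+d(y)/\e)^{-N},\qquad|\LL_\e Z|\le C(\e\varrho)^{-1}(1+d(y)/\e)^{-4}.
$$
On $\Gamma$ we have $U+Z=\zeta g(y,y/\e)$. Therefore $w=u_\e-E_\e U-Z$ satisfies $|w|\le C\e/\varrho$ on $\Gamma$.

\emph{The error.} Let $G$ and $\omega^x$ now refer to $\LL_\e$, and put $I=\int_\Gamma(\e/\varrho)\,d\omega^x$. We show that $|w(x)|\le CI$. In view of \eqref{rep}, only the volume terms need to be estimated.

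Let $r_j'=2^j\e$ for $j\ge0$. Cover $\NN_{r_j'}(\Gamma^*)$ by balls of radius $2r_j'$ centred at a maximal $r_j'$-separated subset of $\Gamma^*$. Then \eqref{mean} gives
$$
\int_DG\,\frac{\e}{\varrho^3}\,dy\le C\sum_j\frac{\e}{(r_j')^3}\int_{\NN_{r_j'}(\Gamma^*)}G\,dy\le C\sum_j2^{-j}\omega^x(\NN_{4r_j'}(\Gamma^*))\le CI .
$$
Cover $\NN_{r_j'}(\Gamma)$ in the same way. On a ball of radius $4r_j'$ the function $\varrho$ varies by a factor of at most $C2^j$. So \eqref{mean} gives
$$
\int_{\NN_{r_j'}(\Gamma)}\frac G\varrho\,dy\le C2^j(r_j')^2\int_\Gamma\frac{d\omega^x}\varrho=C8^j\e I .
$$
Multiplying by $\e^{-1}2^{-4j}$ and summing, we get $\int_DG|\LL_\e Z|\,dy\le CI$. Thus $|w(x)|\le CI$.

Since $D$ is Lipschitz, the cone of each ridge is a single wedge of opening different from $\pi$. By Lemma \ref{exp}, either $\kappa_{\Gamma^*}>1=\gamma$, or $\kappa_{\Gamma^*}=\gamma<1$ and $\ell_{\Gamma^*}=0$. In both cases Lemma \ref{tube} gives, for $d_*(x)\ge\e$,
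$$
I\le C\sum_{2^j\e\le d_*(x)}2^{-j}\Psi_{\Gamma^*}\Big(\frac{2^j\e}{d_*(x)}\Big)+\frac{C\e}{d_*(x)}\le C\Big(\frac\e{d_*(x)}\Big)^\gamma .
$$
Also $I\le1$ for all $x$. Since $|u_\e-u_0|\le|w|+|E_\e U-u_0|+|Z|$, the pointwise estimate follows. The $L^p$ estimate is obtained from it as in the proof of Theorem \ref{T2}. \qed

\section{Appendix: PDE tools}

The first lemma is a form of the comparison between the Green function and harmonic measure in \cite{CFMS}. We include a proof because $D$ need not be Lipschitz. The constants depend only on $D$ and on the ellipticity bounds, so the lemma applies to $\LL_\e$ as well.

\begin{lem}\label{green}
Let $z\in\Gamma$, $r>0$, $x\in D$ and $h=G(x,\cdot)$. Then
\begin{equation}\label{mean}
\int_{B(z,r)}h\,dy\le Cr^2\omega^x(B(z,2r)).
\end{equation}
If $x\notin B(z,4r)$, then $\omega^x(B(z,r))\le Cr^{d-2}\|h\|_{z,2r}$ and
\begin{equation}\label{sup}
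\sup_{B(z,r)}h\le Cr^{2-d}\omega^x(B(z,4r)).
\end{equation}
\end{lem}

\begin{proof}
Rescale so that $z=0$ and $r=1$, and write $B_t=B(0,t)$. There is a ball $B'\subset B_1\setminus\overline D$ of radius $c$. Let $\psi_1,\psi_2\in H^1_0(B_2)$ solve $\LL\psi_1=1_{B'}$ and $\LL\psi_2=1_{B_1}$. Both take values in $[0,C]$. Moreover,
$$
\int_{B'}\psi_1=\int A\nabla\psi_1\cdot\nabla\psi_1\ge c\|1_{B'}\|_{H^{-1}(B_2)}^2\ge c,
$$
so $\psi_1\ge c$ on $B_1$ by the weak Harnack inequality. For a large constant $\Lambda$, the function $\psi=\Lambda\psi_1-\psi_2$ is nonnegative on $\overline B_1$, and hence on $B_2$ by the maximum principle. Extended by zero, it satisfies $\LL\psi\le-1_{B_1}$ weakly in $D$. Thus $\psi+\int_{B_1}G(\cdot,y)\,dy$ is a subsolution in $D$ with boundary values at most $C1_{B_2}$. This proves \eqref{mean}.

Away from $x$, the function $h$ is a nonnegative subsolution of $\LL^*$. So \eqref{sup} follows from local boundedness and \eqref{mean}. Finally, for a cut-off $\phi$ equal to $1$ on $B_1$ and supported in $B_{3/2}$, we have $\int\phi\,d\omega^x=-\int A\nabla\phi\cdot\nabla h$. Caccioppoli's inequality gives the remaining bound.
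\end{proof}

The next lemma gives the endpoint exponent, which the barrier lemma in the appendix of \cite{ASS3} does not reach. The proof is an iteration in the style of Campanato and of Avellaneda and Lin \cite{AL}. Related large-scale estimates in planar sectors are proved in \cite{JRS}.

\begin{lem}\label{decay}
{\rm(a)} Let $h$ be admissible in a conical ball $B(z,s)$, $s\le1$. Then
$$
\|h\|_{z,r}\le C(r/s)^{\lambda(z)}\|h\|_{z,s},\qquad 0<r\le s,
$$
with $C$ independent of $z$. For $\LL_\e$ this holds when $\e\le r\le s$, with $C$ independent of $\e$.

{\rm(b)} Let $D$ be Lipschitz, $x\in D$, and let $h=G(x,\cdot)$ be the Green function of $\LL$. Then $\|h\|_{z,r}\ge cr^{\lambda(z)}$ for small $r$, uniformly for $z$ in a compact subset of a face.
\end{lem}

\begin{proof}
The change of variables $y\mapsto Q_z(y-z)$ distorts balls by a bounded factor. So we may assume that $z=0$ and that the symmetric part of $A(0)$, or of $\widehat A$, is the identity. Let $K$ be the transformed cone, $\lambda=\lambda(z)$, and $\|\cdot\|_r=\|\cdot\|_{0,r}$. For $r\le s/2$, let $v$ be the harmonic function in $K\cap B_r$ with the boundary values of $h$, extended by zero off $K$. We claim that
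\begin{equation}\label{app}
\|h-v\|_r\le\eta(r)\|h\|_{2r},
\end{equation}
where $\eta(r)=Cr$ for $\LL$, and $\eta(r)=C(\e/r)^{\beta'}$ with some $\beta'>0$ for $\LL_\e$ and $r\ge\e$.

For $\LL$, the function $v$ also solves the equation with the constant matrix $A(0)^T$. Testing with $h-v$ gives $\|\nabla(h-v)\|_r\le Cr\|\nabla h\|_r$. The inequalities of Poincar\'e and Caccioppoli now yield \eqref{app}.

For $\LL_\e$, rescale so that $r=1$ and $\|h\|_2=1$, and put $\e'=\e/r$. The set $\Omega=K\cap B_1$ satisfies a uniform exterior cone condition. Hence $h$ and $v$ are bounded in $C^\beta(\overline\Omega)$ for some $\beta\in(0,1)$. For $\delta\ge\e'$, let $\Omega_\delta$ be the set of points of $\Omega$ at distance more than $\delta$ from $\partial\Omega$. Then $|h-v|\le C\delta^\beta$ on $\Omega\setminus\Omega_\delta$, and $|\nabla^jv|\le C_j\delta^{-j}$ on $\Omega_\delta$. Use \eqref{two} for the adjoint operator, and apply the maximum principle to $h-E_{\e'}v$ in $\Omega_\delta$. This gives $|h-v|\le C(\delta^\beta+\e'\delta^{-3})$ in $\Omega$. The choice $\delta=(\e')^{1/4}$ proves \eqref{app}.

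Separation of variables gives $v=\sum_jc_j|y|^{\lambda_j}\varphi_j(y/|y|)$. Here the $\varphi_j$ are orthonormal Dirichlet eigenfunctions on $K\cap\mathbb S^{d-1}$, and $\lambda=\lambda_1\le\lambda_2\le\cdots$. Hence $t^{-\lambda}\|v\|_t$ is nondecreasing for $0<t\le r$. By \eqref{app}, the quantity $\Phi(r)=r^{-\lambda}\|h\|_r$ satisfies
$$
\Phi(r/2)\le\Phi(r)+C\eta(r)\Phi(2r).
$$
Thus $\Phi_j=\max_{i\le j}\Phi(2^{-i}s)$ obeys $\Phi_{j+1}\le(1+C\eta(2^{-j}s))\Phi_j$ for $j\ge1$. In both cases the sum of $\eta(2^{-j}s)$ over the permitted radii is bounded. This proves (a).

For (b), take $\varphi_1>0$, put $H=|y|^\lambda\varphi_1(y/|y|)$, and let
$$
a(t)=t^{-d-2\lambda}\int_{K\cap B_t}hH\,dy\le C\Phi(t).
$$
The same expression formed with $v$ does not depend on $t\le r$. So \eqref{app} gives $|a(r/2)-a(r)|\le Cr\Phi(2r)$.

Let $X_r=\{y\in K\cap B_r:\dist(y,\partial K)>cr\}$. Since $\varphi_1$ is uniformly bounded and has unit $L^2$ norm, $\int_{X_r}H\ge c'r^{d+\lambda}$ if $c$ is small. Carleson's estimate in Lipschitz domains \cite[Theorem 1.1]{CFMS} and Harnack's inequality give
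$$
\sup_{B_{2r}}h\le C\inf_{X_r}h
$$
for small $r$. (The proof of Carleson's estimate uses only the Harnack and boundary H\"older estimates, so symmetry of $A$ is not needed.) Hence $\Phi(2r)\le Ca(r)$, and $a(r/2)\ge(1-Cr)a(r)$. We start from a fixed small radius, at which $a\ge c$ uniformly in $z$, and iterate. This bounds $a$ from below along the dyadic radii, and therefore bounds $\Phi$ from below.
\end{proof}

\section{Further Horizon}

For a fixed scalar operator, Theorems \ref{T2} and \ref{T3}(i) determine the $L^p$ exponent in every polygonal domain. The following questions are not settled here.

\subsection{Pointwise lower bounds}
Theorem \ref{T3}(ii) does not cover saddle-shaped vertices. Nor does it cover resonant faces of positive dimension that lie on no rational supporting hyperplane. At such faces the contributions of the adjacent facets might cancel. We also have not shown that the logarithm in Theorem \ref{T1}, which can occur only for non-convex $D$ with $\kappa>1$, is necessary.

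\subsection{Systems}
The integration by parts in Lemma \ref{osc} rests on energy estimates, which are available for systems. The rest of the argument uses the maximum principle and the positivity of harmonic measure. For systems one expects $\lambda(z)$ to be replaced by the real part of the first eigenvalue of the operator pencil in $K_z$; see \cite{MR}.

\begin{thebibliography}{99}

\bibitem{ASS2} Aleksanyan H., Shahgholian H., Sj\"olin P.: Applications of Fourier analysis in homogenization of the Dirichlet problem: $L^p$ estimates. Arch. Ration. Mech. Anal. \textbf{215}, 65--87 (2015)

\bibitem{ASS3} Aleksanyan H., Shahgholian H., Sj\"olin P.: Applications of Fourier analysis in homogenization of Dirichlet problem III: Polygonal domains. J. Fourier Anal. Appl. \textbf{20} (2014); arXiv:1307.4999

\bibitem{AKMP} Armstrong S., Kuusi T., Mourrat J.-C., Prange C.: Quantitative analysis of boundary layers in periodic homogenization. Arch. Ration. Mech. Anal. \textbf{226}, 695--741 (2017)

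\bibitem{AL} Avellaneda M., Lin F.: Compactness methods in the theory of homogenization. Comm. Pure Appl. Math. \textbf{40}, 803--847 (1987)

\bibitem{BLP} Bensoussan A., Lions J.-L., Papanicolaou G.: Asymptotic analysis for periodic structures. North-Holland (1978)

\bibitem{CFMS} Caffarelli L., Fabes E., Mortola S., Salsa S.: Boundary behavior of nonnegative solutions of elliptic operators in divergence form. Indiana Univ. Math. J. \textbf{30}, 621--640 (1981)

\bibitem{GM1} G\'erard-Varet D., Masmoudi N.: Homogenization and boundary layers. Acta Math. \textbf{209}, 133--178 (2012)

\bibitem{GM2} G\'erard-Varet D., Masmoudi N.: Homogenization in polygonal domains. J. Eur. Math. Soc. \textbf{13}, 1477--1503 (2011)

\bibitem{GT} Gilbarg D., Trudinger N.: Elliptic partial differential equations of second order. Second edition. Springer (1983)

\bibitem{JRS} Josien M., Raithel C., Sch\"affner M.: Stochastic homogenization and geometric singularities: a study on corners. arXiv:2201.09938

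\bibitem{Kon} Kondrat'ev V. A.: Boundary value problems for elliptic equations in domains with conical or angular points. Trudy Moskov. Mat. Obshch. \textbf{16}, 209--292 (1967)

\bibitem{MR} Maz'ya V., Rossmann J.: Elliptic equations in polyhedral domains. Amer. Math. Soc. (2010)

\bibitem{P1} Prange C.: First-order expansion for the Dirichlet eigenvalues of an elliptic system with oscillating coefficients. Asymptot. Anal. \textbf{83} (2013); arXiv:1111.2517

\bibitem{P2} Prange C.: Asymptotic analysis of boundary layer correctors in periodic homogenization. SIAM J. Math. Anal. \textbf{45} (2013); arXiv:1205.1472

\bibitem{SZ} Shen Z., Zhuge J.: Boundary layers in periodic homogenization of Neumann problems. Comm. Pure Appl. Math. \textbf{71} (2018); arXiv:1610.05273

\bibitem{Z} Zhuge J.: Homogenization and boundary layers in domains of finite type. Comm. Partial Differential Equations \textbf{43} (2018); arXiv:1612.05383

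\end{thebibliography}
\end{document}
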